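\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pw}[2]{\boldsymbol{#1}^{#2}}
\newcommand{\A}{\boldsymbol A}
\newcommand{\M}{\mathcal M}
\newcommand{\CM}{C_{\mathcal M}}
\newcommand{\E}{\mathsf E}
\newcommand{\J}{\mathsf J}
\newcommand{\T}{\mathrm T}

\begin{document}
\title[Nonlocal doubly nonlinear systems]{Higher differentiability and
integrability for nonlocal doubly nonlinear parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

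\begin{abstract}
Weak solutions to fractional porous medium, fractional $p$-Laplace and
doubly nonlinear systems with measurable kernels gain both differentiability
and integrability, for all exponents. Up to and including the critical
exponent this holds unconditionally. Beyond it the property can fail, and any
extra integrability of the solution restores it.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

We determine when weak solutions to nonlinear, nonlocal parabolic systems with
measurable kernels have the self-improving property. For $s\in(0,1)$, $p>1$
and $q>0$, the prototype is
\begin{equation}\label{proto}
\partial_t\big(|u|^{q-1}u\big)+\mathrm{p.v.}\!\int_{\R^N}K(x,y,t)\,
\frac{|\delta u|^{p-2}\delta u}{|x-y|^{N+sp}}\,dy=0 ,
\end{equation}
where $\delta u:=u(x,t)-u(y,t)$, and $K$ is measurable, symmetric in $(x,y)$
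and bounded between two positive constants. More generally, let
$\Omega\subset\R^N$ be open and bounded, and consider maps
$u\colon\R^N\times(0,T)\to\R^k$ that solve
\begin{equation}\label{sys}
\partial_t\pw uq+\mathcal D^*\A\big(x,y,t,u(x,t),u(y,t)\big)=\mathcal D^*F
\quad\text{in }\Omega_T:=\Omega\times(0,T).
\end{equation}
Here $\pw uq:=|u|^{q-1}u$, and the nonlocal divergence is defined by
\[
\langle\mathcal D^*G,\varphi\rangle:=\iint_{\R^N\times\R^N}G\cdot\delta\varphi\,d\mu,
\qquad d\mu:=\frac{dx\,dy}{|x-y|^{N+sp}} .
\]
The Carath\'eodory field $\A$ satisfies, with $0<\nu\le L$,
\begin{equation}\label{growth}
\A(x,y,t,a,b)\cdot(a-b)\ge\nu|a-b|^p,\qquad |\A(x,y,t,a,b)|\le L|a-b|^{p-1}.
\end{equation}
The datum $F=F(x,y,t)$ vanishes unless $x,y\in\Omega$. With
$p'=\frac p{p-1}$, we assume for some $\gamma>0$ and $\sigma>1$ that
\begin{equation}\label{data}
\int_0^T\!\!\iint\frac{|F|^{p'}}{|x-y|^{\gamma}}\,d\mu\,dt<\infty,\qquad
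\T(t):=\int_{\R^N}\frac{|u(y,t)|^{p-1}}{(1+|y|)^{N+sp}}\,dy\in L^\sigma_\loc(0,T).
\end{equation}
We call $N,s,p,q,\nu,L,\gamma,\sigma$ the \emph{data}.

\begin{theorem}\label{thm:main}
Let $N\ge1$, $s\in(0,1)$, $p>1$, $q>0$ and $r>q+1$. There is $\eps_o>0$,
depending only on the data and $r$, with the following property. If $u$ is a
weak solution to \eqref{sys} in the sense of Definition~\ref{def:weak} and
$u\in L^r_\loc(\Omega_T,\R^k)$, then for every $\eps\in(0,\eps_o]$
\begin{equation}\label{concl}
u\in L^{p+\eps}_\loc\big(0,T;W^{s+\eps,\,p+\eps}_\loc(\Omega,\R^k)\big),\qquad
\pw u{\frac{q+1}2}\in L^\infty_\loc\big(0,T;W^{\eps,2}_\loc(\Omega,\R^k)\big).
\end{equation}
On compact subsets, these norms are bounded in terms of the norms of $u$ and
$F$ in the hypotheses, taken on a larger compact subset.
\end{theorem}

In the super-critical and critical range no assumption on $u$ is needed.

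\begin{theorem}\label{thm:crit}
Suppose that
\begin{equation}\label{range}
(q+1)(N-sp)\le Np .
\end{equation}
Then every weak solution to \eqref{sys} satisfies \eqref{concl}, with
$\eps_o>0$ depending only on the data.
\end{theorem}

\begin{remark}
By the Sobolev embedding, the second property in \eqref{concl} implies
$u\in L^r_\loc$ for some $r>q+1$. Hence \eqref{concl} holds for some $\eps>0$
if and only if $u\in L^r_\loc$ for some $r>q+1$. Recall that
$u\in L^{q+1}_\loc$ is part of the notion of solution.
\end{remark}

\begin{remark}
We assume neither monotonicity nor a diagonal structure of $\A$, and
solutions may be unbounded. The time integrability of $u$ improves although
$F$ is only $p'$-integrable in time. By the Hahn--Banach theorem, any source
in $L^{p'}(0,T;W^{-s',p'})$ with $0<s'<s$ is locally of the form
$\mathcal D^*F$ with $\gamma=(s-s')p'$.
\end{remark}

\subsection{Models}
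For $p=2$ and $q=\frac1m$, equation \eqref{proto} is the fractional porous
medium or fast diffusion equation \cite{dPQRV} in a heterogeneous medium.
Condition \eqref{range} then reads $m\ge\frac{N-2s}{N+2s}$, and equality gives
the exponent of the fractional Yamabe flow \cite{JX}. For $q=1$ we obtain the
fractional $p$-Laplace evolution \cite{MRT}, and \eqref{range} reads
$p\ge\frac{2N}{N+2s}$. The choice $q=p-1$ gives the nonlocal Trudinger
equation, for which \eqref{range} always holds.

\subsection{Novelty and significance}
For local parabolic systems, higher integrability of the gradient goes back to
Giaquinta \& Struwe \cite{GiSt}. Kinnunen \& Lewis \cite{KL} treated
$p$-growth, and porous medium and doubly nonlinear problems followed in
\cite{GS,BDKoS,BDKS}. These works stop above a critical exponent.
B\"ogelein, Duzaar, Gianazza \& Liao \cite{BDGL} crossed it for the porous
medium system by prescribing extra integrability of the solution. Their method
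has since been carried over to $p$-parabolic systems \cite{BDGL2} and, by Li
\cite{Li}, to doubly nonlinear ones.

For nonlocal elliptic equations, a Meyers-type inequality is due to Bass \&
Ren \cite{BR}. Kuusi, Mingione \& Sire \cite{KMS} discovered that the
\emph{differentiability} of solutions improves as well, which has no local
counterpart. Schikorra \cite{Sch} gave a proof by commutator estimates that
covers the fractional $p$-Laplacian. Auscher, Bortz, Egert \& Saari
\cite{ABES} extended the phenomenon to linear parabolic equations, by
functional analytic arguments. This is the closest earlier result.

Related parabolic results concern Calder\'on--Zygmund estimates for $p=2$,
$q=1$ \cite{BKK}, porous medium equations with translation invariant operators
\cite{GeSa}, H\"older continuity for scalar equations \cite{Liao}, and mixed
local and nonlocal operators \cite{Nak}. To our knowledge, the self-improving
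property for \eqref{proto} with a measurable kernel was open whenever
$(p,q)\ne(2,1)$. Theorems~\ref{thm:main}, \ref{thm:crit} and \ref{thm:sharp}
answer this question for all $p$ and $q$.

\subsection{Sharpness of the result}
Condition \eqref{range} cannot be relaxed, even for one equation with a
constant kernel.

\begin{theorem}\label{thm:sharp}
Let $(q+1)(N-sp)>Np$, $k=1$, $\Omega=B_1$, $F=0$ and $\A=|a-b|^{p-2}(a-b)$.
There is a weak solution $u\in L^\infty(0,T;W^{s,p}(\R^N))$ to \eqref{sys}
such that
\[
u(\cdot,t)\notin W^{\tilde s,\tilde p}(B)
\]
for every $t\in(0,T)$, every ball $B\subset B_{1/2}$, and all
$\tilde s\in[s,1)$, $\tilde p\in[p,\infty)$ with
$(\tilde s,\tilde p)\ne(s,p)$.
\end{theorem}

\subsection{Main technical tools}
The idea of assuming extra integrability comes from \cite{BDGL}. The time derivative contributes the
excess of $\pw u{(q+1)/2}$ to the energy estimate. When Sobolev's inequality
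cannot control this excess, an $L^r$-bound for $u$ is used instead. In
\cite{BDGL} this is done through an $L^r$--$L^\infty$ estimate on intrinsic
cylinders, which needs a large $r$ and a diagonal structure.

We arrange the argument so that the excess is needed at \emph{one time only}.
Then any $r>q+1$ suffices, see \eqref{key}. For this purpose we compare $u$ on
each ball with a value $c(t)$ that moves in time, as in \cite{GiSt}. The
natural choice, for which $\pw cq$ is the mean of $\pw uq$, is not controlled
by the $L^p$-oscillation of $u$ when $q$ is large. We therefore let $c(t)$
minimize a \emph{truncated} relative energy, in which values $|u|\gg|c|$ have
no influence on $c$. This resembles the estimators of robust statistics
\cite{Hu}, and it is the main new tool. The time derivative is then handled by
convexity, in the manner of Alt \& Luckhaus \cite{AL}.

The resulting estimate bounds the energy of all interactions of range below
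$\rho$ by the energy of interactions of range about $\rho$. A version of
Widman's hole-filling \cite{Wi}, performed in the range of interaction, turns
it into a power decay. In the critical case we add an iteration of De Giorgi
type. The counterexample exploits the long lifetime of thin spikes, which is
familiar from very fast diffusion \cite{BV}.

\subsection{Structure of the paper}
Section~\ref{S:2} fixes the notation, and Section~\ref{S:3} introduces the
truncated relative energy. The energy estimate is proved in Section~\ref{S:4}
and iterated in Section~\ref{S:5}. Section~\ref{S:6} contains the proofs of
Theorems~\ref{thm:main} and \ref{thm:crit}, and Section~\ref{S:7} that of
Theorem~\ref{thm:sharp}. The Appendix supplies the existence result used
there.

\section{Notation and definition}\label{S:2}

\subsection{Notation}
We write $\pw a\alpha=|a|^{\alpha-1}a$ for $a\in\R^k$ and $\alpha>0$, with
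$\pw0\alpha=0$. Balls without a specified center are centered at the origin.
Moreover, $(v)_B=\fint_Bv\,dx$ and
$[v]_{s,p;B}^p=\iint_{B\times B}|\delta v|^p\,d\mu$. The letter $C$ denotes
constants depending only on the data, and $a\approx b$ means
$C^{-1}a\le b\le Ca$.

\subsection{Notion of weak solution}
\begin{definition}\label{def:weak}
Assume \eqref{growth}. A measurable map $u\colon\R^N\times(0,T)\to\R^k$ with
\[
u\in C^0\big((0,T);L^{q+1}_\loc(\Omega,\R^k)\big)\cap
L^p_\loc\big(0,T;W^{s,p}_\loc(\Omega,\R^k)\big)
\]
is a \emph{weak solution} to \eqref{sys} if \eqref{data} holds and
\[
-\iint_{\Omega_T}\pw uq\cdot\partial_t\varphi\,dx\,dt
+\int_0^T\!\!\iint(\A-F)\cdot\delta\varphi\,d\mu\,dt=0
\qquad\forall\,\varphi\in C_0^\infty(\Omega_T,\R^k).
\]
Here and below $\A$ stands for $\A(x,y,t,u(x,t),u(y,t))$.
\end{definition}

The change of variables $(x,t)\mapsto(x_o+\lambda x,t_o+\lambda^{sp}t)$
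preserves the form of \eqref{sys} and the data. In
Sections~\ref{S:4}--\ref{S:6} we may thus assume that $u$ is a solution in a
neighborhood of $\overline{B_4}\times[0,4]$. We abbreviate
$[u(t)]:=[u(\cdot,t)]_{s,p;B_4}$ and fix $\M\ge1$ with
\[
\sup_{0\le t\le4}\int_{B_4}|u|^{q+1}dx+\int_0^4\Big([u(t)]^p+\T(t)^\sigma
+\iint|F|^{p'}\big(1+|x-y|^{-\gamma}\big)\,d\mu\Big)dt\le\M .
\]
Constants $\CM$ may also depend on $\M$. By Poincar\'e's inequality,
$\|u\|_{L^p(B_4\times(0,4))}\le\CM$.

Let $W:=\pw u{(q+1)/2}$. For $0<\tau\le3$ and $0<\rho\le1$ we define the
\emph{short-range energy} and the \emph{excess}
\[
\E(\tau,\rho,t):=\int_{B_\tau}\int_{B_\rho(x)}|\delta u|^p\,d\mu,\qquad
\J(\tau,\rho,t):=\int_{B_\tau}\fint_{B_\rho(x)}|\delta W|^2\,dy\,dx .
\]
We shall often use the elementary bound
\begin{equation}\label{small}
\int_{B_3}\fint_{B_\rho(x)}|\delta u|^p\,dy\,dx\le C\rho^{sp}[u(t)]^p .
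\end{equation}

\section{Auxiliary material}\label{S:3}

\subsection{Known inequalities}
For $a,b\in\R^k$, $\alpha>0$ and $q>0$ we have, with constants depending only
on $\alpha$, respectively $q$,
\begin{align}
|\pw a\alpha-\pw b\alpha|&\approx(|a|+|b|)^{\alpha-1}|a-b|,\label{AF}\\
\tfrac q{q+1}|a|^{q+1}-b\cdot\pw aq+\tfrac1{q+1}|b|^{q+1}
&\approx\big|\pw a{\frac{q+1}2}-\pw b{\frac{q+1}2}\big|^2
\approx(\pw aq-\pw bq)\cdot(a-b);\label{Breg}
\end{align}
see \cite[Lemma~8.3]{Gi} and \cite[\S\,3]{BDKS}. Since $|a-b|\le|a|+|b|$, it
follows that
\begin{equation}\label{theta}
|\delta W|^2\le C\big(|u(x,t)|+|u(y,t)|\big)^{q+1-\theta}|\delta u|^\theta
\qquad\text{for }0\le\theta\le1 .
\end{equation}
If $sp<N$ and $p^*:=\frac{Np}{N-sp}$, then on every ball
\begin{equation}\label{Sob}
\|v-(v)_B\|_{L^{p^*}(B)}\le C[v]_{s,p;B},
\end{equation}
whereas for $sp\ge N$ the space $W^{s,p}(B)$ embeds in every $L^{p_1}(B)$ with
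$p_1<\infty$; see \cite[\S\,6]{DPV}. Finally, if $0<s_1<1$, $p<p_2<\infty$ and
$s_2:=s_1-\frac Np+\frac N{p_2}>0$, the Besov embedding \cite[\S\,2.7.1]{Tr}
gives
\begin{equation}\label{Besov}
\|v(\cdot+h)-v\|_{L^{p_2}(\R^N)}\le C(N,s_1,p,p_2)\,|h|^{s_2}\|v\|_{W^{s_1,p}(\R^N)} .
\end{equation}

\subsection{A truncated relative energy}
Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and
$\chi=0$ on $[2,\infty)$. For $\Lambda\ge2$ and $w,c\in\R^k$ set
\[
P(w,c):=\chi\Big(\frac{|w|}{(\Lambda|c|)^q}\Big)\,c\cdot w,\qquad P(w,0):=0,
\]
and
\[
\Phi(w,c):=\tfrac q{q+1}|w|^{\frac{q+1}q}-P(w,c)+\tfrac1{q+1}|c|^{q+1},\qquad
g(a,c):=D_w\Phi(\pw aq,c).
\]
Thus $g(a,c)=a-D_wP(\pw aq,c)$. Direct differentiation shows that
\begin{equation}\label{dP}
|D_wP|\le C|c|,\qquad|D_cP|\le C(\Lambda|c|)^q,\qquad|D_wD_cP|\le C,\qquad
|D_w^2P|\le C\frac{|c|}{|w|},
\end{equation}
with $C=C(q)$. Moreover, $D_w^2P$ vanishes unless
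$1\le|w|/(\Lambda|c|)^q\le2$. In particular, $\Phi$ and $g$ are continuous.

\begin{lemma}\label{lem:Phi}
One can fix $\Lambda=\Lambda(q,\nu,L)$ such that for all $a,b,c\in\R^k$:
\begin{enumerate}
\item[(i)] $\Phi(\cdot,c)$ is convex;
\item[(ii)] $\Phi(\pw aq,c)\approx\big|\pw a{\frac{q+1}2}-\pw c{\frac{q+1}2}\big|^2$;
\item[(iii)] $|g(a,c)-g(b,c)-(a-b)|\le\frac\nu{4L}|a-b|$ and $|g(a,c)|\le2|a-c|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=\pw aq$. Where $D_w^2P\ne0$ we have $|c|\le|a|/\Lambda$, and hence
\begin{equation}\label{d2}
|D_w^2P|\le C(q)\Lambda^{-1}|a|^{1-q}.
\end{equation}
The Hessian of $\frac q{q+1}|w|^{(q+1)/q}$ is at least
$\min\{1,\frac1q\}|a|^{1-q}$ times the identity. This gives (i) for large
$\Lambda$.

If $|a|\le\Lambda|c|$, then $P=c\cdot w$ and (ii) is \eqref{Breg}. Otherwise
$|P|\le|a|^{q+1}/\Lambda$, and for large $\Lambda$ both sides of (ii) are
comparable to $|a|^{q+1}$.

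By \eqref{d2} and the chain rule, $a\mapsto D_wP(\pw aq,c)$ has Lipschitz
constant at most $C(q)/\Lambda$. This yields the first part of (iii). The
second follows from $g(c,c)=0$ and $\nu\le L$.
\end{proof}

The point of the truncation is the next lemma, in which only the
$L^1$-oscillation appears, however large $q$ is.

\begin{lemma}\label{lem:robust}
Let $\pi$ be a probability measure and $v\in L^{q+1}(\pi,\R^k)$. The function
$c\mapsto\int\Phi(\pw vq,c)\,d\pi$ attains its minimum, and every minimizer
satisfies
\[
|c-a|\le C\int|v-a|\,d\pi\qquad\text{for all }a\in\R^k .
\]
\end{lemma}

\begin{proof}
The function is continuous and coercive, so a minimizer $c$ exists. Let
$q_1=\min\{q,1\}$. Comparing $c$ with $0$, we get
\[
\frac{|c|^{q+1}}{q+1}\le\int P(\pw vq,c)\,d\pi
\le|c|\int\min\big\{|v|^q,2(\Lambda|c|)^q\big\}\,d\pi
\le C|c|^{q+1-q_1}\int|v|^{q_1}\,d\pi .
\]
By Jensen's inequality, $|c|\le C\int|v|\,d\pi$. This proves the claim if
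$\int|v-a|\,d\pi\ge|a|$.

In the opposite case we may assume $|a|=1$ by homogeneity, and then
$|c|\le C$. Comparing $c$ with $a$ and using $\Phi(\pw aq,a)=0$, we find
\[
\Phi(\pw aq,c)\le\int\big[P(\pw vq,c)-P(\pw vq,a)-P(\pw aq,c)+P(\pw aq,a)\big]\,d\pi .
\]
We write the bracket as an integral of $D_cP(\pw vq,\cdot)-D_cP(\pw aq,\cdot)$
along the segment from $a$ to $c$. By \eqref{dP} and $|a|=1$, it is at most
\[
C|c-a|\min\big\{|\pw vq-\pw aq|,1\big\}\le C|c-a|\,|v-a| .
\]
On the other hand, $\Phi(\pw aq,c)\ge C^{-1}|c-a|^2$ by
Lemma~\ref{lem:Phi}\,(ii) and \eqref{AF}. The claim follows.
\end{proof}

\section{Energy bounds}\label{S:4}

Let $0<\rho\le1$ and $B:=B_{\rho/2}(z)\subset B_3$. Choose
$\psi\in C_0^\infty(B_{\rho/4}(z),[0,1])$ with $\psi=1$ on $B_{\rho/8}(z)$ and
$|\nabla\psi|\le C/\rho$, and put $\eta:=\psi^p$. Define
\[
\mathcal F(t):=\min_{c\in\R^k}\int\eta\,\Phi\big(\pw uq(x,t),c\big)\,dx .
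\]
Let $c(t)$ be a measurable choice of minimizer, for instance the
lexicographically smallest one, and write $g:=g(u(x,t),c(t))$. By
Lemma~\ref{lem:robust}, $c(\cdot)$ is bounded. Consequently $\mathcal F$ is
continuous. Lemma~\ref{lem:Phi}\,(iii) and Lemma~\ref{lem:robust} with
$a=(u(t))_B$ give
\begin{equation}\label{gbound}
\int_B|g|^m\,dx\le C\rho^{-N}\iint_{B\times B}|\delta u|^m\,dx\,dy
\qquad\text{for }m\in\{1,p\}.
\end{equation}

No regularity of $c(\cdot)$ is needed for the following inequality.

\begin{lemma}\label{lem:chain}
For $0\le t_1<t_2\le4$ we have
\[
\mathcal F(t_2)+\int_{t_1}^{t_2}\!\!\iint(\A-F)\cdot\delta(\eta g)\,d\mu\,dt
\le\mathcal F(t_1).
\]
\end{lemma}

\begin{proof}
Let $V$ be the reflexive space of maps in $W^{s,p}\cap L^{q+1}(\R^N,\R^k)$
supported in $\operatorname{supp}\eta$, and let
$\ell(t):=\mathcal D^*(\A-F)\in V'$. By \eqref{growth} and \eqref{data},
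$\ell=\ell_1+\ell_2$ with $\ell_1\in L^{p'}(V')$ and
$\ell_2\in L^\sigma(L^\infty(B_3))$. Here $\ell_2$ is the contribution to
$\mathcal D^*\A$ of the pairs in which one point lies outside $B_4$ and
carries the larger value of $|u|$. With $w=\pw uq$, the weak formulation and
mollification give, for small $h>0$,
\[
\int\big(w(t+h)-w(t)\big)\cdot\varphi\,dx
=-\int_t^{t+h}\langle\ell(t'),\varphi\rangle\,dt'\qquad\forall\,\varphi\in V.
\]
Put $\varphi_h(t):=\eta\,g(u(t+h),c(t))$. We use first that $c(t)$ is a
competitor at time $t+h$, and then the convexity of $\Phi(\cdot,c(t))$. For
a.e.\ $t$ we obtain
\begin{align*}
\mathcal F(t+h)-\mathcal F(t)
&\le\int\eta\big[\Phi(w(t+h),c(t))-\Phi(w(t),c(t))\big]\,dx\\
&\le\int\big(w(t+h)-w(t)\big)\cdot\varphi_h(t)\,dx
=-h\Big\langle\fint_t^{t+h}\ell\,dt',\varphi_h(t)\Big\rangle .
\end{align*}
Divide by $h$, integrate over $(t_1,t_2)$ and let $h\downarrow0$. The
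left-hand side tends to $\mathcal F(t_2)-\mathcal F(t_1)$. By
Lemma~\ref{lem:Phi}\,(iii), $\varphi_h$ is bounded in $L^p(V)$ and converges
to $\eta g$ in $L^\infty(L^{q+1})$. Hence it also converges weakly in
$L^p(V)$. The averages of $\ell_1$ and $\ell_2$ converge strongly in
$L^{p'}(V')$ and $L^1(L^{(q+1)'})$, respectively. So we can pass to the limit
on the right-hand side as well.
\end{proof}

The weight
\[
\omega_\rho(x,y):=\min\Big\{\frac{|x-y|}{\rho},\frac{\rho}{|x-y|}\Big\}^s
\]
singles out the interactions of range about $\rho$. We also set
$\vartheta:=\min\{1,p/\sigma'\}$ and $\beta:=\min\{\gamma,s\vartheta\}$.

\begin{proposition}[energy estimate]\label{prop:energy}
Let $0<\rho\le1$, $0<\tau\le3-\rho$ and $0\le t_1<t_2\le4$. Then
\begin{align*}
\J\big(\tau,\tfrac\rho{16},t_2\big)+\int_{t_1}^{t_2}\E(\tau,\rho,t)\,dt
&\le C\int_{t_1}^{t_2}\!\!\iint_{B_{\tau+\rho}\times B_4}
\omega_\rho|\delta u|^p\,d\mu\,dt\\
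&\quad+C\,\J(\tau+\rho,\rho,t_1)+\CM\,\rho^\beta .
\end{align*}
\end{proposition}

\begin{proof}
Fix $z\in B_{\tau+\rho/8}$, so that $B\subset B_{\tau+\rho}$, and fix a time
$t$. Write $d=|x-y|$ and $\bar F(x,y)=|F(x,y)|+|F(y,x)|$, and set
\[
\mathsf R(x):=\int_{B_4}\frac{\omega_\rho|\delta u|^p}{d^{N+sp}}\,dy
+\int_{\R^N}\min\Big\{1,\frac\rho d\Big\}^s\frac{\bar F^{p'}}{d^{N+sp}}\,dy
+\rho^s|u(x)|^p .
\]
For $d<\rho$ we have $\rho^{-N-sp}\le\omega_\rho d^{-N-sp}$. Thus
\eqref{gbound} implies
\begin{equation}\label{gR}
\rho^{-sp}\int_B|g|^p\,dx\le C\int_B\mathsf R\,dx .
\end{equation}

\emph{Step 1: pairs in $B\times B$.} Let $\bar\psi=\max\{\psi(x),\psi(y)\}$
and $Z=\frac d\rho(|g(x)|+|g(y)|)$. Then
$|\delta(\eta g)-\bar\psi^p\delta g|\le C\bar\psi^{p-1}Z$. By
Lemma~\ref{lem:Phi}\,(iii) and \eqref{growth}, we have
$\A\cdot\delta g\ge\frac34\nu|\delta u|^p$ and $|\delta g|\le2|\delta u|$.
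Young's inequality yields
\[
(\A-F)\cdot\delta(\eta g)\ge\tfrac\nu2\bar\psi^p|\delta u|^p-C|F|^{p'}-CZ^p .
\]
Since $s<1$, we have $\iint_{B\times B}Z^p\,d\mu\le C\rho^{-sp}\int_B|g|^p\,dx$.

\emph{Step 2: the other pairs.} Such a pair contributes only if one of its
points lies in $\operatorname{supp}\eta$, and then $d\ge\rho/4$. The total
contribution is bounded in modulus by
\[
C\int_B|g(x)|\int_{\{d\ge\rho/4\}}\big(|\delta u|^{p-1}+\bar F\big)\frac{dy}{d^{N+sp}}\,dx .
\]
For $b=\bar F$, and for $b=|\delta u|^{p-1}$ when $y\in B_4$, we use
\[
|g|\,b\le\Big(\frac d\rho\Big)^{s(p-1)}|g|^p+\Big(\frac\rho d\Big)^sb^{p'},\qquad
\int_{\{d\ge\rho/4\}}\Big(\frac d\rho\Big)^{s(p-1)}\frac{dy}{d^{N+sp}}\le C\rho^{-sp}.
\]
For $y\notin B_4$ we have $d\ge C^{-1}(1+|y|)$, so that
\[
|g(x)|\int_{\R^N\setminus B_4}\frac{|\delta u|^{p-1}}{d^{N+sp}}\,dy
\le C|g|\big(|u(x)|^{p-1}+\T\big)
\le C\big(\rho^{-sp}|g|^p+\rho^s|u(x)|^p+\T|g|\big).
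\]
Together with Step~1, \eqref{gR} and \eqref{gbound}, this gives
\begin{equation}\label{slice}
\begin{aligned}
\iint(\A-F)\cdot\delta(\eta g)\,d\mu
&\ge\frac\nu2\iint_{B_{\rho/8}(z)\times B}|\delta u|^p\,d\mu-C\int_B\mathsf R\,dx\\
&\quad-C\,\T\rho^{-N}\iint_{B\times B}|\delta u|\,dx\,dy .
\end{aligned}
\end{equation}

\emph{Step 3: averaging over the centers.} By Lemma~\ref{lem:Phi}\,(ii),
\begin{equation}\label{FJ}
\frac1{C\rho^{N}}\iint_{B_{\rho/8}(z)\times B_{\rho/8}(z)}|\delta W|^2\,dx\,dy
\le\mathcal F(t)\le\frac C{\rho^{N}}\iint_{B\times B}|\delta W|^2\,dx\,dy .
\end{equation}
The upper bound follows by taking $c=u(y,t)$ and averaging over $y\in B$. We
insert \eqref{slice} and \eqref{FJ} in Lemma~\ref{lem:chain}, and integrate
over $z\in B_{\tau+\rho/8}$ with respect to $\rho^{-N}dz$. The result is
\begin{align*}
\J\big(\tau,\tfrac\rho{16},t_2\big)+\int_{t_1}^{t_2}\E\big(\tau,\tfrac\rho4,t\big)\,dt
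&\le C\,\J(\tau+\rho,\rho,t_1)+C\int_{t_1}^{t_2}\!\!\int_{B_{\tau+\rho}}\mathsf R\,dx\,dt\\
&\quad+C\int_0^4\T\,\Gamma\,dt ,
\end{align*}
where $\Gamma(t):=\int_{B_3}\fint_{B_\rho(x)}|\delta u|\,dy\,dx$. Since
$\omega_\rho\ge4^{-s}$ for $\frac\rho4\le d<\rho$, we may replace
$\E(\tau,\frac\rho4,t)$ by $\E(\tau,\rho,t)$.

We have $\beta\le\min\{s,\gamma\}$, and therefore
$\min\{1,\rho/d\}^s\le\rho^\beta(1+d^{-\gamma})$. So the last two terms of
$\mathsf R$ contribute at most $\CM\rho^\beta$. Finally, $\Gamma\le\CM$, and
$\Gamma\le C\rho^s[u(t)]$ by \eqref{small}. Hence
$\Gamma\le\CM(\rho^s[u(t)])^\vartheta$. As $\vartheta\sigma'\le p$, H\"older's
inequality gives $\int_0^4\T\,\Gamma\,dt\le\CM\rho^{s\vartheta}$.
\end{proof}

\section{Decay of the short-range energy}\label{S:5}

\begin{proposition}\label{prop:decay}
There is $\eps_1\in(0,s)$, depending only on the data, such that the following
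holds. Let $0<\rho\le R\le1$, $0<\tau\le3-2R$ and $0\le t_1<t_2\le4$, and let
$n$ be the largest integer with $2^{-n}R\ge\rho$. Then
\[
\J\big(\tau,\tfrac\rho{16},t_2\big)+\int_{t_1}^{t_2}\E(\tau,\rho,t)\,dt
\le\CM\Big(\frac\rho R\Big)^{\eps_1}
+C\sum_{j=0}^n2^{-\eps_1(n-j)}\J(\tau+2R,2^{-j}R,t_1).
\]
\end{proposition}

\begin{proof}
Let $\rho_j=2^{-j}R$ and $\tau_j=\tau+2\rho_j$, so that
$\tau_{j+1}+\rho_j=\tau_j$. Define
\begin{align*}
e_j&:=\int_{t_1}^{t_2}\!\!\int_{B_{\tau_j}}\int_{B_{\rho_j}(x)}
\Big(\frac{|x-y|}{\rho_j}\Big)^s|\delta u|^p\,d\mu\,dt,\\
X_j&:=\J\big(\tau_{j+1},\tfrac{\rho_j}{16},t_2\big)
+\int_{t_1}^{t_2}\E(\tau_{j+1},\rho_j,t)\,dt,
\qquad \J_j:=\J(\tau+2R,\rho_j,t_1).
\end{align*}
For fixed $x\ne y$, the sum of $(|x-y|/\rho_i)^s$ over all $i$ with
$\rho_i>|x-y|$ is at most $C$. Therefore
\begin{equation}\label{hole}
\sum_{i\ge0}e_i\le C\M,\qquad\sum_{i>j}e_i\le CX_j .
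\end{equation}
We apply Proposition~\ref{prop:energy} with $(\tau_{j+1},\rho_j)$ and split
the first integral on its right-hand side. Pairs with $|x-y|<\rho_j$
contribute $e_j$. Pairs with $\rho_{i+1}\le|x-y|<\rho_i$, where $0\le i<j$,
contribute at most $4^s2^{-s(j-i)}e_i$. Pairs with $|x-y|\ge R$ contribute at
most $2^{-sj}\M$. Hence
\[
X_j\le C\sum_{i=0}^j2^{-s(j-i)}e_i+C\J_j+\CM2^{-\beta j}.
\]
Let $0<\eps\le\beta/2$ and $S:=\sum_{j=0}^n2^{\eps j}X_j<\infty$. Summation
yields
\[
S\le C\sum_{i=0}^n2^{\eps i}e_i+C\sum_{j=0}^n2^{\eps j}\J_j+\CM ,
\]
with constants independent of $\eps$ and $n$. From
$2^{\eps i}=1+(2^\eps-1)\sum_{j<i}2^{\eps j}$ and \eqref{hole} we obtain
\[
\sum_{i=0}^n2^{\eps i}e_i\le C\M+(2^\eps-1)\sum_{j=0}^{n-1}2^{\eps j}\sum_{i>j}e_i
\le C\M+C\eps S .
\]
For a sufficiently small $\eps=\eps_1$, depending only on the data, the term
with $S$ can be absorbed. This gives
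$2^{\eps_1n}X_n\le\CM+C\sum_{j\le n}2^{\eps_1j}\J_j$. Since
$\rho_n/2<\rho\le\rho_n$, the left-hand side of the claim is at most $2^NX_n$.
\end{proof}

\section{Proof of the higher differentiability and integrability}\label{S:6}

\subsection{Proof of Theorem~\ref{thm:main}}
Here the constants may also depend on $r$, $\M$ and
$\|u\|_{L^r(B_4\times(0,4))}$. The exponents depend only on the data and $r$.

\emph{Step 1: differentiability.} Since $r>q+1$, we can fix $\theta\in(0,1]$
with $\frac{q+1-\theta}r+\frac\theta p\le1$. By \eqref{theta}, H\"older's
inequality and \eqref{small},
\begin{equation}\label{key}
\int_0^1\J(3,\rho,t)\,dt
\le C\|u\|_{L^r(B_4\times(0,4))}^{q+1-\theta}\big(\rho^{sp}\M\big)^{\frac\theta p}
\le C\rho^{s\theta}.
\end{equation}
This is the only place where the extra integrability enters. We apply
Proposition~\ref{prop:decay} with $\tau=R=1$ and average over $t_1\in(0,1)$.
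With $\eps_2:=\frac12\min\{\eps_1,s\theta,1-s\}$ we obtain, for $0<\rho\le1$,
\[
\sup_{1\le t\le4}\J\big(1,\tfrac\rho{16},t\big)+\int_1^4\E(1,\rho,t)\,dt\le C\rho^{\eps_2}.
\]
Summing over the dyadic ranges of $|x-y|$, we conclude that
\begin{equation}\label{diff}
\sup_{1\le t\le4}\|W(t)\|_{W^{\eps_2/4,2}(B_1)}
+\int_1^4\|u(t)\|^p_{W^{s_1,p}(B_1)}\,dt\le C,\qquad s_1:=s+\frac{\eps_2}{2p}.
\end{equation}

\emph{Step 2: integrability.} Let $v=\xi u$, where $\xi\in C_0^\infty(B_1)$
equals $1$ on $B_{1/2}$, and let $v_h=v(\cdot+h,t)-v(\cdot,t)$. For $p_2>p$ put
\[
s_2:=s_1-\tfrac Np+\tfrac N{p_2},\qquad p_3:=p+1-\tfrac p{p_2}>p,\qquad
s_3:=\frac{s_2p}{p_3}.
\]
As $p_2\downarrow p$ we have $s_3\to s_1>s$, so we can fix $p_2$ with $s_3>s$.
By H\"older's inequality, \eqref{Besov}, \eqref{diff} and the bound for $u$ in
$L^\infty(0,4;L^1(B_4))$,
\[
\int_1^4\|v_h\|_{L^{p_3}}^{p_3}\,dt
\le\int_1^4\|v_h\|_{L^{p_2}}^p\|v_h\|_{L^1}^{p_3-p}\,dt
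\le C|h|^{s_2p}=C|h|^{s_3p_3}.
\]
Let $\eps\le\eps_o:=\min\{p_3-p,\frac12(s_3-s),\frac14\eps_2\}$. As $v$ has
bounded support, H\"older's inequality gives
$\int_1^4\|v_h\|_{L^{p+\eps}}^{p+\eps}dt\le C|h|^{s_3(p+\eps)}$. We multiply
by $|h|^{-N-(s+\eps)(p+\eps)}$ and integrate over $|h|<1$. This shows that
\[
\int_1^4[u(t)]_{s+\eps,p+\eps;B_{1/2}}^{p+\eps}\,dt\le C .
\]
The means of $u(t)$ over $B_{1/2}$ are bounded, so the full norm is controlled
as well. Together with \eqref{diff}, scaling and covering, this proves the
theorem. \qed

\subsection{Proof of Theorem~\ref{thm:crit}}
By Theorem~\ref{thm:main} it suffices to show that $u\in L^r_\loc$ for some
$r>q+1$ depending only on the data. Suppose that on some cylinder
$u\in L^p(L^{p_1})$ with $p_1>\max\{p,q+1\}$. Then H\"older's inequality gives
\begin{equation}\label{interp}
\int|u|^r\,dx\le\|u\|_{L^{p_1}}^p\|u\|_{L^{q+1}}^{r-p},\qquad
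r:=q+1+p\Big(1-\frac{q+1}{p_1}\Big)>q+1,
\end{equation}
and the right-hand side is integrable in time. If the inequality in
\eqref{range} is strict, the Sobolev embedding provides such a $p_1$.

It remains to treat the critical case $sp<N$, $q+1=p^*$. Put
$\kappa:=\frac{q+1}p>1$. The following bound replaces \eqref{key}.

\begin{lemma}\label{lem:crit}
Let $q+1=p^*$, $0<\rho\le R\le1$ and $0<\tau\le3-2R$. For a.e.\ $t\in(0,4)$,
\[
\J(\tau,\rho,t)\le\CM\Big(\frac\rho R\Big)^s\big(1+[u(t)]^p\big)
+C\,\E(\tau+2R,R,t)^\kappa .
\]
\end{lemma}

\begin{proof}
Let $H:=(\M/|B_{R/2}|)^{1/(q+1)}$. Then $|(u(t))_B|\le H$ for every ball
$B\subset B_4$ of radius $R/2$, and $H^{q+1-p}=\CM R^{-sp}$. Write
$U=|u(x)|+|u(y)|$ and $\zeta=(\rho/R)^s$.

If $U\ge4H$, then \eqref{theta} with $\theta=0$ gives
\[
|\delta W|^2\le C(|u(x)|-H)_+^{q+1}+C(|u(y)|-H)_+^{q+1}.
\]
If $U<4H$, then \eqref{theta} with $\theta=1$ and Young's inequality give
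\[
|\delta W|^2\le CU^q|\delta u|\le C\zeta U^{q+1}+C\zeta^{1-p}H^{q+1-p}|\delta u|^p .
\]
Integrating and using \eqref{small}, we arrive at
\[
\J(\tau,\rho,t)\le\CM\zeta\big(1+[u(t)]^p\big)+C\int_{B_{\tau+R}}(|u|-H)_+^{q+1}\,dx .
\]
Cover $B_{\tau+R}$ by balls $B\subset B_{\tau+2R}$ of radius $R/2$ with
bounded overlap. On each of them $(|u|-H)_+\le|u-(u)_B|$. By \eqref{Sob}, the
last integral is at most
$C\sum_B[u(t)]_{s,p;B}^{\kappa p}\le C\,\E(\tau+2R,R,t)^\kappa$.
\end{proof}

Fix $1<\lambda<\lambda_1<\kappa$ in terms of the data. For $R_0\in(0,1)$ to be
chosen, define
\[
R_l:=R_0^{\lambda^l},\qquad\tau_0:=2,\quad\tau_{l+1}:=\tau_l-4R_l,\qquad
Y_l:=\int_{1-2^{-l}}^4\E(\tau_l,R_l,t)\,dt .
\]
We take $R_0$ so small that $\tau_l\ge1$ for all $l$. By Chebyshev's
inequality there is a time $t_1\in(1-2^{-l},1-2^{-l-1})$, at which
Lemma~\ref{lem:crit} applies, with
\[
\E(\tau_l,R_l,t_1)\le2^{l+3}Y_l,\qquad[u(t_1)]^p\le2^{l+3}\M .
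\]
Let $R':=\sqrt{R_lR_{l+1}}$, so that $R_{l+1}/R'=R'/R_l=R_l^{(\lambda-1)/2}$.
We apply Proposition~\ref{prop:decay} with $(\tau_{l+1},R_{l+1},R')$ in place
of $(\tau,\rho,R)$ and with $t_2=4$. Each excess on its right-hand side is
estimated by Lemma~\ref{lem:crit} with $R=R_l$. Since
$\tau_{l+1}+2R'+2R_l\le\tau_l$, we obtain
\begin{equation}\label{rec}
Y_{l+1}\le\CM2^{\kappa l}\big(R_l^{\kappa\eps_3}+Y_l^\kappa\big),\qquad
\eps_3:=\frac{(\lambda-1)\eps_1}{2\kappa},
\end{equation}
where $\CM$ does not depend on $l$ or $R_0$.

Choose first $y\in(0,1)$ and then $R_0$ so small that, for all $l\ge0$,
\[
\CM2^{\kappa(l+1)}y^{(\kappa-\lambda_1)\lambda_1^l}\le1,\qquad
\CM2^{\kappa(l+1)}R_l^{(\kappa-\lambda)\eps_3}\le1,\qquad Y_0\le y .
\]
The last requirement can be met because $Y_0\to0$ as $R_0\downarrow0$, by
dominated convergence. We claim that
\[
Y_l\le y^{\lambda_1^l}+R_l^{\eps_3}\qquad\text{for all }l\ge0 .
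\]
Indeed, if this holds for some $l$, then \eqref{rec} and
$(a+b)^\kappa\le2^{\kappa-1}(a^\kappa+b^\kappa)$ give
\[
Y_{l+1}\le\CM2^{\kappa(l+1)}\big(y^{\kappa\lambda_1^l}+R_l^{\kappa\eps_3}\big)
\le y^{\lambda_1^{l+1}}+R_{l+1}^{\eps_3}.
\]
As $\lambda_1>\lambda$, it follows that $Y_l\le2R_l^{\eps_3}$ for all large
$l$. Since $\E$ is monotone in $\rho$ and $R_{l+1}=R_l^\lambda$, we have for
all small $\rho$
\[
\int_1^4\E(1,\rho,t)\,dt\le2\rho^{\eps_3/\lambda}.
\]
Hence $u\in L^p(1,4;W^{\tilde s,p}(B_1))$ for some $\tilde s\in(s,1)$ that
depends only on the data. This space embeds in $L^p(1,4;L^{p_1}(B_1))$ for
some $p_1>p^*=q+1$, and \eqref{interp} completes the proof. \qed

\section{A counterexample in the sub-critical range}\label{S:7}

We prove Theorem~\ref{thm:sharp}. Its hypothesis means that $sp<N$ and
$q+1>p^*$, which implies
\[
\alpha:=\frac{sp(q+1)}{N(q+1-p)}\in(0,1).
\]
In this section constants may depend on everything except the index $j$.

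\emph{Step 1: the initial datum.} Let $b:=2(q+1)$ and $\rho_j:=2^{-j}$, and
define $h_j,d_j>0$ by
\[
h_j^{q+1-p}\rho_j^{sp}=j^{pb},\qquad h_j^{q+1}\Big(\frac{\rho_j}{d_j}\Big)^N=j^{-b}.
\]
Then $d_j$ equals $\rho_j^{1-\alpha}$ times a positive power of $j$. In
particular, $d_j\to0$ and $\rho_j/d_j\le\rho_j^\alpha$. Fix a non-zero
$\psi\in C_0^\infty(B_1,[0,1])$. For a ball $B$, let $Z_j(B)$ be the set of
points of $d_j\mathbb Z^N$ in the concentric ball $\frac12B$, and put
\[
\psi_j^B(x):=h_j\sum_{z\in Z_j(B)}\psi\Big(\frac{x-z}{\rho_j}\Big),\qquad
S_j:=\bigcup_{z\in Z_j(B)}B_{\rho_j}(z).
\]
For large $j$ these balls are disjoint and $|S_j|\approx(\rho_j/d_j)^N$. Using
$\|v\|_{W^{s,p}}\le C\|v\|_{L^p}^{1-s}\|v\|_{W^{1,p}}^s$, we find
\begin{equation}\label{spikes}
\|\psi_j^B\|_{L^{q+1}}^{q+1}\approx j^{-b},\qquad
\|\psi_j^B\|_{W^{s,p}}^p\le Ch_j^p\rho_j^{-sp}|S_j|\le Cj^{-b-pb}.
\end{equation}
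So for large $j_o$ the series $u_o:=\sum_{j\ge j_o}\psi_j^{B_1}$ converges in
$W^{s,p}\cap L^{q+1}(\R^N)$, and $u_o$ is supported in $B_1$. Let $u$ be the
solution with initial datum $u_o$ from Lemma~\ref{lem:exist}.

\emph{Step 2: the spikes persist.} Fix $t\in(0,T)$ and $B\subset B_{1/2}$, and
write $u=u(\cdot,t)$. For $j\ge j_o$ we have $u_o\ge\psi_j^B\ge0$. By
\eqref{weakint}, H\"older's inequality and \eqref{spikes}, for large $j$,
\[
h_j\int_{S_j}|u|^q\,dx\ge\int\pw uq\psi_j^B\,dx
\ge C^{-1}j^{-b}-Cj^{-b-\frac bp}\ge C^{-1}j^{-b}.
\]
For $\lambda\ge1$ we distinguish the cases $|u|<h_j/\lambda$,
$|u|>\lambda h_j$ and the one in between. This gives
\[
h_j|u|^q\le\lambda^{-q}h_j^{q+1}+\lambda^{-1}|u|^{q+1}+\lambda^{|q-p|}h_j^{q+1-p}|u|^p .
\]
Take $\lambda=j^{b+1}$ and integrate over $S_j$. The first two terms on the
right contribute $o(j^{-b})$. Hence there is $m>0$ such that, for large $j$,
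\begin{equation}\label{lower}
\int_{S_j}|u|^p\,dx\ge j^{-m}\rho_j^{sp}.
\end{equation}

\emph{Step 3: conclusion.} Suppose that $u\in W^{\tilde s,\tilde p}(B)$. Let
$\theta\in(0,\alpha)$ and $B_z^*:=B_{\rho_j^{1-\theta}}(z)$. For large $j$,
the balls $B_z^*$ with $z\in Z_j(B)$ are disjoint and contained in $B$. Their
union $S_j^*$ satisfies $|S_j^*|\le C\rho_j^{N(\alpha-\theta)}$. By the
Poincar\'e and H\"older inequalities,
\begin{align*}
\int_{S_j}|u|^p\,dx
&\le C\sum_z\int_{B_z^*}|u-(u)_{B_z^*}|^p\,dx+C\rho_j^{N\theta}\int_{S_j^*}|u|^p\,dx\\
&\le C\rho_j^{(1-\theta)\tilde sp}\,|S_j^*|^{1-\frac p{\tilde p}}
+C\rho_j^{N\theta}\,|S_j^*|^{1-\frac p{q+1}} .
\end{align*}
Since $N\alpha(1-\frac p{q+1})=sp$, the second term is at most
$C\rho_j^{sp+N\theta p/(q+1)}$. The first term is at most a constant times a
power of $\rho_j$ whose exponent tends to
$\tilde sp+N\alpha(1-p/\tilde p)>sp$ as $\theta\downarrow0$. For small
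$\theta$, both terms are therefore $O(\rho_j^{sp+\eps})$ with some $\eps>0$.
As $\rho_j=2^{-j}$, this contradicts \eqref{lower}. \qed

\appendix
\section{Existence for the model equation}

Existence for this problem is known, see \cite{KMNY}. We include the short
argument in the form needed above. Let $V$ be the space of functions in
$W^{s,p}\cap L^{q+1}(\R^N)$ that vanish outside $B_1$, and write
$[\,\cdot\,]=[\,\cdot\,]_{s,p;\R^N}$.

\begin{lemma}\label{lem:exist}
For $u_o\in V$ there is $u\in C^0([0,T];L^{q+1}(\R^N))$ such that, for all
$t\in[0,T]$, we have $u(t)\in V$, $\|u(t)\|_{L^{q+1}}\le\|u_o\|_{L^{q+1}}$,
$[u(t)]\le[u_o]$ and
\begin{equation}\label{weakint}
\int\big(\pw uq(t)-\pw uq_o\big)\varphi\,dx
=-\int_0^t\!\!\iint|\delta u|^{p-2}\delta u\,\delta\varphi\,d\mu\,dt'
\qquad\forall\,\varphi\in C_0^\infty(B_1).
\end{equation}
In particular, $u$ is a weak solution in $B_1\times(0,T)$.
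\end{lemma}

\begin{proof}
Given $h>0$, let $v_0=u_o$ and let $v_n$ minimize
\[
v\mapsto\frac hp[v]^p+\int\Big(\frac{|v|^{q+1}}{q+1}-\pw vq_{n-1}v\Big)dx
\qquad\text{in }V.
\]
Testing the Euler--Lagrange equation with $v_n$ shows that
$\|v_n\|_{L^{q+1}}$ is non-increasing. Testing it with $v_n-v_{n-1}$ and using
\eqref{Breg} gives
\[
\big\|\pw v{\frac{q+1}2}_n-\pw v{\frac{q+1}2}_{n-1}\big\|_{L^2}^2
\le Ch\big([v_{n-1}]^p-[v_n]^p\big).
\]
Thus $[v_n]$ is non-increasing too, and the piecewise constant interpolants
$u_h$ satisfy
\[
\big\|\pw u{\frac{q+1}2}_h(t)-\pw u{\frac{q+1}2}_h(t')\big\|_{L^2}^2
\le C(|t-t'|+h)[u_o]^p .
\]
By the compact embedding $V\subset L^p(B_1)$, a subsequence converges in
measure at all rational times. By the last estimate it converges in measure at
every time. Fatou's lemma gives the bounds for the limit $u$ and its
continuity in time. At each time, $\pw uq_h$ and $|\delta u_h|^{p-2}\delta u_h$
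are bounded in $L^{(q+1)/q}$ and $L^{p'}(\mu)$, respectively, and converge
locally in measure. Hence they converge weakly. Summing the Euler--Lagrange
equations and passing to the limit yields \eqref{weakint}.
\end{proof}

\end{document}
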